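\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\hG}{\widehat G}
\newcommand{\hP}{\widehat P}
\newcommand{\bG}{\overline G}
\newcommand{\bP}{\overline P}
\newcommand{\bH}{\overline H}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic Dehn fillings]{Rank and Heegaard genus of generic Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hyperbolic $3$-manifold with at least two cusps. We show that any lower bound for the rank of the fundamental group which Fox calculus yields for a single Dehn filling of $X$ is valid for every generic filling of $X$. If $X$ has one cusp, the bound can fail by at most one, and only if a virtual fiber generates the filled group. For bounds given by homology mod $p$, failure requires $p=2$.

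This exception does occur: there are one-cusped manifolds whose generic fillings all have the same Heegaard genus, while their rank depends on the parity of the slope. These results are hyperbolic counterparts of the classical rank theorems for Fuchsian groups and Seifert fibered spaces.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $X$ is a compact orientable $3$-manifold, bounded by $m\geq 1$ tori $T_1,\dots,T_m$, whose interior has a complete hyperbolic metric of finite volume. We write $G=\pi_1X$ and $P_i=\pi_1T_i$. A choice $\alpha=(\alpha_1,\dots,\alpha_m)$ of one slope on each torus determines a closed manifold $X(\alpha)$, with fundamental group
\[
G_\alpha=G/\langle\langle\alpha_1,\dots,\alpha_m\rangle\rangle .
\]
We are concerned with the rank of $G_\alpha$, that is, the least size of a generating system.

The two-dimensional model for this question is the Fuchsian group
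\[
\langle s_1,\dots,s_\ell\mid s_1^{\gamma_1},\dots,s_\ell^{\gamma_\ell},\ s_1\cdots s_\ell\rangle ,
\]
which is a filling of a punctured sphere. If the exponents have a common prime factor, homology shows that the rank is $\ell-1$. By a theorem of Peczynski, Rosenberger and Zieschang \cite{PRZ} the same value is taken for all other exponents, with one exception: the rank is $\ell-2$ if $\ell$ is even, one exponent is odd and all others equal $2$. Boileau and Zieschang \cite{BZ} derived from this exception the first $3$-manifolds whose rank is smaller than their Heegaard genus. We will show that both the rule and the exception have counterparts for hyperbolic $3$-manifolds.

\begin{defn}\label{generic}
Let $\Delta$ denote the geometric intersection number of slopes. A statement holds for \emph{generic} $\alpha$ if there are a number $N$ and a finite set of slopes on each $T_i$, such that the statement holds whenever $\Delta(\alpha_i,s)>N$ for all $i$ and all chosen slopes $s$ on $T_i$.
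\end{defn}

The excluded slopes lie on finitely many lines, so they have density zero. Moriah and Rubinstein \cite{MR} proved that the Heegaard genus satisfies
\begin{equation}\label{MR}
g(X(\alpha))=g(X)\qquad\text{for generic }\alpha ;
\end{equation}
see \cite{FP} for an effective version. The usual way to bound the rank from below is to evaluate Fox derivatives in a representation. This applies only to those fillings through which the representation factors. We record the best bound obtainable in this way from any filling.

\begin{defn}\label{Fox-bound}
The \emph{Fox bound} $\Phi(X)$ is the least integer which satisfies
\[
\dim Z^1(G_\beta;V)\leq \Phi(X)\cdot\dim V
\]
for every filling $\beta$ and every finite-dimensional representation $V$ of $G_\beta$, over any field.
\end{defn}

For instance, $\Phi(X)\geq\dim H_1(X(\beta);\F_p)$ for all $\beta$ and all primes $p$. One always has $\Phi(X)\leq g(X)$. Our main result is the following; virtual fiber groups are recalled in Section \ref{subgroups}.

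\begin{thm}\label{main}
For generic $\alpha$ the following statements hold.
\begin{enumerate}
\item If $m\geq2$, then $\rank G_\alpha\geq\Phi(X)$.
\item If $m=1$ and $\rank G_\alpha<\Phi(X)$, then $\rank G_\alpha=\Phi(X)-1$, and $G$ contains a virtual fiber group of this rank, with a single cusp, which maps onto $G_\alpha$.
\item If $m=1$, then $\rank G_\alpha\geq\dim H_1(X;\F_p)$ for every odd prime $p$.
\end{enumerate}
\end{thm}

The next result shows that the alternative in (2) occurs, that (3) is false for $p=2$, and that \eqref{MR} has no exact analogue for the rank.

\begin{thm}\label{parity}
For every $g\geq4$ there is a manifold $X$ with one cusp, which fibers over the circle with fiber $F$ of genus $g$, such that for every slope $\alpha$
\[
\rank G_\alpha=\begin{cases}2g+1&\text{if }\Delta(\alpha,\partial F)\text{ is even,}\\ 2g&\text{if }\Delta(\alpha,\partial F)\text{ is odd,}\end{cases}
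\]
while $g(X(\alpha))=2g+1$ for generic $\alpha$.
\end{thm}

\begin{rem}
(1) The representations which compute $\Phi(X)$ need not factor through $G_\alpha$. For example, generic surgeries on the Borromean rings have rank $3$, even when their first homology is cyclic. More generally, if $m\geq 2$ and $\Phi(X)=g(X)$, then rank and genus agree for generic fillings. See Section \ref{applications}.

\smallskip
\noindent (2) ``Generic'' cannot be replaced by ``sufficiently long''. If $X$ is a bundle whose fiber $F$ has genus $g$ and one boundary component, and whose monodromy is trivial on $H_1(F;\F_3)$, then generic fillings have rank $2g+1$. All slopes with $\Delta(\alpha,\partial F)=1$ give rank $2g$.

\smallskip
\noindent (3) The proof of Theorem \ref{main} is not effective. It does not determine the rank when $\Phi(X)<g(X)$. Nor do we decide whether rank and genus can differ for hyperbolic manifolds that have rank two or are non-Haken.
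\end{rem}

The comparison of rank and genus goes back to Waldhausen. The first hyperbolic manifolds for which they differ are due to Li \cite{Li}, who computes their genus by a detailed analysis of Heegaard surfaces. Theorem \ref{parity} gives such manifolds by a different mechanism, and there the genus is read off from \eqref{MR} and the homology of $X$. Equality of rank and genus has been proved for manifolds with long product regions, by Souto \cite{So} and Namazi--Souto \cite{NS}; see also \cite{BS}. Fox calculus was developed as a tool for ranks and Nielsen classes by Lustig and Moriah \cite{LM1,LM2}. For recent work on generating systems of Fuchsian groups see \cite{Du,DW}.

To prove Theorem \ref{main} we pass to a limit of a sequence of fillings, in which the peripheral subgroups of $G$ are enlarged (Section \ref{limit}). The generators are brought into this limit one at a time by the Nielsen method of Kapovich and Weidmann \cite{KW1}. This scheme, including the role of virtual fibers, follows \cite{KW2} and \cite{So}; related ideas on quasiconvex subgroups under filling and folding appear in \cite{AGM,WW}. The difficulty is that a subgroup of $G$ can grow in $G_\alpha$ for arithmetic reasons, since two powers of a core curve may generate the core. The new ingredient is a count of cocycles which is bounded by the rank and which, by Poincar\'e duality, does not increase when this happens.

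Section \ref{exceptional} contains the proof of Theorem \ref{parity} and can be read on its own. In Section \ref{proof-main} we derive Theorem \ref{main} from three lemmas, which are proved in Section \ref{three-lemmas}.

\section{Preliminaries}

\subsection{Fox derivatives and cocycles}

Let $V$ be a finite-dimensional representation of a group $\Gamma$ over a field $\F$. The space $Z^1(\Gamma;V)$ consists of the maps $z:\Gamma\to V$ with $z(gh)=z(g)+gz(h)$. For any presentation of $\Gamma$ it is the kernel of the matrix of Fox derivatives of the relators, evaluated in $V$. In particular
\[
\dim Z^1(\Gamma;V)\leq\rank\Gamma\cdot\dim V .
\]
We always write $E=V\oplus V^*$. The natural symmetric form on $E$ gives a cup product $H^1(\Gamma;E)\times H^1(\Gamma;E)\to H^2(\Gamma;\F)$. It is skew-symmetric and vanishes on each of the summands $H^1(\Gamma;V)$ and $H^1(\Gamma;V^*)$, so it is alternating in every characteristic. We use three consequences of Poincar\'e duality.
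\begin{enumerate}
\item[(P1)] For a compact oriented $3$-manifold $C$, the space $H^1(\partial C;E)$ is symplectic and the image of $H^1(C;E)$ is Lagrangian. The same holds with coefficients $\F$.
\item[(P2)] If $D\cong\Z^2$, then $H^1(D;E)$ is symplectic of dimension $2\dim E^D$. Hence a subspace of $Z^1(D;E)$ on which the cup product vanishes has dimension at most $\dim E$.
\item[(P3)] For a closed orientable $3$-manifold $M$ one has $\dim Z^1(\pi_1M;V)=\dim Z^1(\pi_1M;V^*)$, because $\chi(M)=0$.
\end{enumerate}

\subsection{Nielsen's method}

Let $\delta$ be a hyperbolicity constant for $\Hy^3$. For a non-trivial Kleinian group $U$, let $\cC(U)\subset\Hy^3$ be the closed convex hull of the limit set of $U$ together with all points moved at most $100\delta$ by some non-trivial element of $U$. We need the following special case of \cite[Theorem 2.4]{KW1}.

\begin{thm}\label{KW}
For all $s,r$ there is a constant $K$ with the following property. Let a Kleinian group $\Gamma$ be generated by non-trivial subgroups $U_1,\dots,U_s$ and elements $h_1,\dots,h_r$, and assume that $\Gamma$ is not the free product of the $U_j$ and a free group with basis $h_1,\dots,h_r$. Then one can replace the $U_j$ by conjugates, and the $h_j$ by other elements, so that they still generate $\Gamma$ and one of the following holds:
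\begin{enumerate}
\item[(a)] $d(\cC(U_i),\cC(U_j))\leq K$ for some $i\neq j$;
\item[(b)] $d(\cC(U_i),h_j\cC(U_i))\leq K$ for some $i,j$;
\item[(c)] some $h_j$ moves some point by at most $K$.
\end{enumerate}
\end{thm}

\subsection{Subgroups of $G$}\label{subgroups}

Let $L\leq G$ be finitely generated. Its \emph{cusps} are its conjugacy classes of non-trivial maximal parabolic subgroups. The manifold $\Hy^3/L$ has a compact core whose boundary contains disjoint annuli and tori which represent the cusps of rank one and two \cite{Mc}.

By tameness and the covering theorem \cite{Ag,CG,Ca}, either $L$ is geometrically finite, or $L$ is a \emph{virtual fiber group}, that is, commensurable with the fiber group of a fibered finite cover of $X$.

In the first case $L$ is relatively quasiconvex. Thus $L\to G$ is a quasi-isometric embedding for the word metrics relative to the cusps \cite[Theorem 10.1]{Hr}.

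In the second case $L=\pi_1\Sigma$ for a compact,possibly non-orientable surface $\Sigma$. The components of $\partial\Sigma$ correspond to the cusps of $L$, and also to the double cosets $LgP_i$ with $g\in G$ and $1\leq i\leq m$. A finitely generated subgroup of $G$ which contains $L$ is a virtual fiber group or has finite index in $G$. If $\Sigma$ is orientable, it is the fiber of a finite cover of $X$.

\subsection{Long fillings}\label{long}

Let $\alpha^n$ be a sequence of fillings in which the lengths of all slopes tend to infinity. Put $G_n=G_{\alpha^n}$ and $P_i^n=P_i/\langle\alpha_i^n\rangle$. Fix a finite generating set $S$ of $G$, and give $G_n$ the word length $|\cdot|$ for the generating set $S\cup P_1^n\cup\dots\cup P_m^n$. From now on ``bounded'' and ``uniform'' refer to constants independent of $n$.

By Thurston's Dehn filling theorem we may assume that all $X(\alpha^n)$ are hyperbolic, that for a fixed $\varepsilon$ their $\varepsilon$-thin parts are tubes about the core curves, and that their thick parts are uniformly bi-Lipschitz to $X$. Coning off the lifts of the tubes in $\Hy^3$ gives a space uniformly quasi-isometric to $G_n$. The tubes are convex, so by \cite[Proposition 2.6]{KR} the spaces $G_n$ are uniformly hyperbolic. Moreover, we obtain uniformly coarsely Lipschitz and coarsely equivariant maps $\pi_n:\Hy^3\to G_n$, which take tubes to bounded sets and geodesic segments to within bounded Hausdorff distance of geodesics.

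\begin{lem}\label{hull}
If $U_n\leq G_n$ are non-trivial and uniformly quasiconvex, then $\pi_n(\cC(U_n))$ lies in a bounded neighborhood of $U_n$.
\end{lem}

\begin{proof}
Call subsets of $\Hy^3$ \emph{close} if their images lie in a bounded neighborhood of $U_n$. A suitable $U_n$-orbit is close. Closeness is preserved by passing to bounded neighborhoods, by adding tubes which meet the set, and by adding the segments between its points. It is therefore preserved by passing to closed convex hulls. So the convex hull of the limit set is close, and it contains the axis of every $g\neq1$ in $U_n$.

Outside the tubes $g$ has displacement $d\geq\varepsilon$, and $\sinh(d/2)$ grows at least by the factor $\cosh r$ when one moves a distance $r$ further from the axis. Hence a point moved at most $100\delta$ lies at bounded distance from the axis, or from a tube about the axis.
\end{proof}

We also use a result of Osin \cite[\S5]{Os}. Fix a finite relative presentation $G=\langle S,P_1,\dots,P_m\mid\mathcal R\rangle$. Then for large $n$ the relative presentations
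\begin{equation}\label{Osin}
G_n=\langle S,P^n_1,\dots,P^n_m\mid\mathcal R\rangle
\end{equation}
satisfy one and the same linear relative isoperimetric inequality.

\section{Exceptional fillings}\label{exceptional}

In this section we prove Theorem \ref{parity}. We start from the mapping torus of a hyperelliptic involution, which is Seifert fibered with singular fibers of order $2$, and perturb its monodromy. The virtual fiber that appears is of the kind studied in \cite{CLR}.

\smallskip
\noindent\underline{The surface.}
Choose three disjoint discs in $S^2$, which contain $4$, $2g-4$ and $2$ marked points. Take the double cover branched over these points, with deck involution $\iota$. Remove an invariant open disc about a branch point over the third disc. This gives a surface $F$ of genus $g$ with one boundary component.

Let $Y_1,Y_2,Y_3\subset F$ be the preimages of the discs. The complementary pair of pants lifts to two copies $Q_+$ and $Q_-$, which are exchanged by $\iota$. Put $\delta_i^\pm=Y_i\cap Q_\pm$. The curves $\delta_1^+,\delta_2^+,\delta_3^-$ cut $F$ into
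\[
A=Y_1\cup Y_2\cup Q_-\qquad\text{and}\qquad B=Y_3\cup Q_+ .
\]
The curves $\delta_1^-,\delta_2^-$ are essential and non-peripheral in $A$, and so is $\delta_3^+$ in $B$. Choose curves $a\subset A$ and $b\subset B$ at distance at least $4$ from $\delta_1^-$ and $\delta_3^+$ respectively, in the arc-and-curve graphs of $A$ and $B$.

We claim that the multicurves $a\cup b$ and $\iota a\cup\iota b$ together fill $F$. Let $c$ be an essential non-peripheral curve disjoint from both. The curve $\iota a$ crosses $\delta_1^+\subset\partial A$ and misses $\delta_1^-$. If $c$ met $A$ essentially, then $a$, $c\cap A$, $\iota a\cap A$, $\delta_1^-$ would give a path of length $3$, contrary to the choice of $a$. In the same way $c$ does not meet $B$, $\iota A$ or $\iota B$ essentially. So $c$ is a component of both $\partial A$ and $\partial(\iota A)$, which is impossible.

\smallskip
\noindent\underline{The bundle.}
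Let $\psi$ be the fourth power of the Dehn twist along $a\cup b$, and put $\varphi=\iota\psi$. Then $\varphi^2=(\iota\psi\iota)\psi$. In Thurston's construction \cite[\S14.1]{FM} this element has trace $2-16\mu$ with $\mu\geq1$, so it is pseudo-Anosov. Hence the mapping torus $X$ of $\varphi$ is hyperbolic.

Both $\iota$ and $\psi$ act trivially on $H_1(F;\F_2)$, so $\dim H_1(X;\F_2)=2g+1$. The standard Heegaard splitting of the bundle has genus $2g+1$. Thus $g(X)=2g+1$, and \eqref{MR} gives the claim about the genus.

Let $\omega:G\to\Z$ be the class of the fibration, and let $q=\omega(\alpha)=\pm\Delta(\alpha,\partial F)$. Then $H_1(X(\alpha);\F_2)$ has dimension $2g+1$ if $q$ is even, and $2g$ if $q$ is odd. It remains to generate $G_\alpha$ by $2g$ elements when $q$ is odd.

\smallskip
\noindent\underline{The virtual fiber.}
Choose a smooth map $h:F\to\R/\Z$ with $h\iota=-h$ as follows. Outside thin collars of the $\delta_i^\pm$ it takes the values
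\[
0\ \text{ on }Y_1\cup Y_2,\qquad \tfrac14\ \text{ on }Q_+,\qquad \tfrac12\ \text{ on }Y_3,\qquad -\tfrac14\ \text{ on }Q_- ,
\]
and across each collar it varies monotonically by $\frac14$. The class $[h]\in H^1(F;\Z)$ is primitive, as one sees on a loop through $Y_1,Q_+,Y_3,Q_-$.

On each of the two annuli which support $\psi$, the values of $h$ lie in an interval of length $\frac14$. Hence $h\psi=h+\eta$ for a real function $\eta$ with $|\eta|\leq\frac14$, which vanishes near $\partial F$. It follows that
\[
h\varphi=-h-\eta\qquad\text{and}\qquad h\varphi^2=h+\zeta,\quad\text{where }\zeta=\eta-\eta\varphi\text{ and }|\zeta|\leq\tfrac12 .
\]

Consider the double cover $X'=F\times[0,1]/(x,1)\sim(\varphi^2x,0)$, with group $G'$ and fiber class $\omega'=\omega/2$. Let $\sigma$ increase from $0$ to $1$ on $[0,1]$, be constant near the ends, and satisfy $\sigma'<2$. Then
\[
\Xi(x,s)=h(x)+\sigma(s)\zeta(x)
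\]
defines a map $X'\to\R/\Z$, and hence a class $\xi\in H^1(X';\Z)$. This is the unique class which restricts to $[h]$ on $F$ and to zero on $\partial X'$. So the deck transformation takes $\xi$ to $-\xi$, and $(\omega',\xi):G'\to\Z^2$ is onto.

For $|r|\leq1$ the closed form $ds+r\,d\Xi$ is positive on $\partial/\partial s$. By \cite{Th} the classes $\omega'\pm\xi$ are therefore fibered, and the Thurston norm is affine on the segment between them. They are exchanged by the deck transformation, so each has the same norm as $\omega'$. As they are primitive, their kernels $L_\pm\leq G'$ are free of rank $2g$.

\smallskip
\noindent\underline{The filling.}
Let $q$ be odd. Then $\alpha\notin G'$, so $G'$ maps onto $G_\alpha$. Also $\alpha L_+\alpha^{-1}=L_-$, so $L_+$ has the same image in $G_\alpha$ as $\langle L_+,L_-,\alpha^2\rangle$. The homomorphism $\omega'+\xi$ has kernel $L_+$. It takes the value $2$ on an element of $L_-$, and the odd value $q$ on $\alpha^2$. Hence $\langle L_+,L_-,\alpha^2\rangle=G'$, and $L_+$ maps onto $G_\alpha$. This proves Theorem \ref{parity}. \qed

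\section{The limit of a sequence of fillings}\label{limit}

If a statement does not hold for generic $\alpha$, then it fails along a sequence $\alpha^n$ with
\begin{equation}\label{sequence}
\Delta(\alpha_i^n,s)\to\infty\qquad\text{for every $i$ and every slope $s$ on $T_i$.}
\end{equation}
We fix such a sequence and use the notation of Section \ref{long}. We also fix a non-principal ultrafilter on the set of indices $n$. All statements that involve $n$ are meant for almost all $n$ with respect to this ultrafilter.

\subsection{Two amalgams}

Let $\hP_i$ be the group of sequences in $P_i$, modulo equality almost everywhere. It contains $P_i$ as the constant sequences, and $\hP_i/P_i$ is torsion-free. For $D\leq P_i$ put
\[
D^+=\{(x_n)\in\hP_i\mid x_n\in D+\Z\alpha_i^n\}.
\]

\begin{lem}\label{plus}
If $D$ is cyclic or trivial, then $D^+\cap P_i=D$. If $D$ has rank two, then $D^++P_i=\hP_i$.
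\end{lem}

\begin{proof}
Let $D\leq\Z a$ with $a\neq0$, and let $b=d_n+w_n\alpha_i^n$ with $b\in P_i$ and $d_n\in D$. Intersecting with $a$ gives $b\cdot a=w_n(\alpha_i^n\cdot a)$. So $w_n=0$ by \eqref{sequence}. The second claim holds because $P_i/D$ is finite.
\end{proof}

In particular $P_i$ embeds in $\bP_i=\hP_i/0^+$, which is the group of sequences $(x_n)$ with $x_n\in P_i^n$. Let $\hG$ be obtained from $G$ by amalgamating each $\hP_i$ along $P_i$, and let $\bG$ be obtained in the same way from the $\bP_i$. There is a natural epimorphism $\rho:\hG\to\bG$.

An element of $\hG$, written as a word, has \emph{coordinates} $g_n\in G$. Likewise an element of $\bG$ has coordinates $g_n\in G_n$. Every sequence $g_n\in G_n$ of bounded length arises in this way from an element of $\bG$, and hence from an element of $\hG$. For a finitely generated $H\leq\hG$, let $H_n\leq G$ be generated by the coordinates of a finite generating set, and let $H(n)$ be the image of $H_n$ in $G_n$.

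\begin{lem}\label{injective}
An element $g\in\bG$ is determined by its coordinates. Its word length $|g|$ for the generating set $S\cup\bP_1\cup\dots\cup\bP_m$ equals $|g_n|$.
\end{lem}

\begin{proof}
Let $w$ be a word whose coordinates $w_n$ represent $1\in G_n$. By the uniform isoperimetric inequality for \eqref{Osin}, in the free product $F(S)*P_1^n*\dots*P_m^n$ the word $w_n$ is a product of boundedly many conjugates of elements of $\mathcal R^{\pm1}$. The conjugators, read off a van Kampen diagram, have bounded length. So $w$ is such a product in $F(S)*\bP_1*\dots*\bP_m$, and $w=1$ in $\bG$. The second claim follows from the first.
\end{proof}

Let $\cT$ be the Bass--Serre tree of $\hG$. A vertex is \emph{thick} if its stabilizer is conjugate to $G$, and \emph{thin} if its stabilizer is conjugate to some $\hP_i$. All edges at a thin vertex $u$ have the same stabilizer $P_u\cong\Z^2$, and we transfer the notation $D^+$ to subgroups $D\leq P_u$ by conjugation. The family of the $P_i$ is malnormal in $G$, so a non-trivial element fixes at most one thin vertex.

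For $H\leq\hG$ and a vertex $v$ we write $H_v$ for the stabilizer. The groups $H_u$ with $u$ thin are the \emph{peripheral subgroups} of $H$.

A \emph{support} of a finitely generated $H$ is an $H$-invariant subtree $\cS\subset\cT$ which contains a thick vertex and has finite quotient. The edge groups of $\cS/H$ are finitely generated, hence so are its vertex groups. If $u\notin\cS$ is thin and $H_u\neq1$, then $H_u$ fixes the path from $u$ to $\cS$. So $u$ is adjacent to a thick vertex $v\in\cS$, and $H_u=H_v\cap P_u$.

\subsection{Counting cocycles}

\begin{defn}
Let $H\leq\hG$ be finitely generated, and let $V\neq0$ be a finite-dimensional representation of $H$. A subspace $U\subset Z^1(H;E)$ is \emph{admissible} if the cup product of any two of its elements vanishes on every peripheral subgroup of $H$. We denote by $\kappa(H)$ the supremum of $\dim U/\dim E$ over all fields, all $V$ and all admissible $U$.
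\end{defn}

\begin{lem}\label{kappa}
The function $\kappa$ has the following properties.
\begin{enumerate}
\item $\kappa(H)\leq\rank H$, with equality if $H$ is free. Moreover $\kappa(P_i)\leq1$.
\item $\kappa(\langle H,H'\rangle)\leq\kappa(H)+\kappa(H')$.
\item If an epimorphism $H\to H'$ maps peripheral subgroups into peripheral subgroups, then $\kappa(H')\leq\kappa(H)$. In particular $\kappa(H_n)\leq\kappa(H)$.
\item If $\kappa(G)\leq k$ for an integer $k$, then $\Phi(X)\leq k$.
\end{enumerate}
\end{lem}

\begin{proof}
Cup products vanish on free groups, so (1) follows from (P2). Restrictions and pullbacks of admissible spaces are admissible, which gives (2) and the first part of (3).

For the second part of (3), note that $H$ lies in the amalgam of $G$ with finitely generated subgroups $P_i\times\Z^{j}\leq\hP_i$. Taking $n$-th coordinates retracts this amalgam onto $G$, and each $P_i\times\Z^j$ onto $P_i$.

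For (4), let $V$ be a representation of $G_\beta$. The pullback of $Z^1(G_\beta;E)$ to $G$ is admissible, since its restriction to $T_i$ extends over a solid torus. By (P3) it has dimension $2\dim Z^1(G_\beta;V)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof-main}

\begin{defn}\label{reduced}
A finitely generated $H\leq\hG$ is \emph{reduced} if it has a support $\cS$ such that every thin vertex $u$ satisfies the following.
\begin{enumerate}
\item If $u\notin\cS$, then $H_u$ is trivial, cyclic or equal to $P_u$.
\item If $u\in\cS$, then $H_u$ is a trivial or cyclic subgroup of $P_u$, and distinct edges of $\cS$ at $u$ lie in distinct orbits of $H_u^+$.
\end{enumerate}
\end{defn}

The proofs of the following three lemmas are given in the next section.

\begin{lem}\label{reduction}
For every finitely generated $H\leq\hG$ there is a reduced $H'$ with $\kappa(H')\leq\kappa(H)$ and $H(n)\leq H'(n)$. If $H$ is a subgroup of finite index in $G$, one can take for $H'$ the group generated by $H$ and all $G$-conjugates of the $P_i$.
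\end{lem}

\begin{lem}\label{quasiconvex}
If $H$ is reduced, then the subgroups $H(n)\leq G_n$ are uniformly quasiconvex. If moreover $H(n)=G_n$, then $H$ is conjugate to $G$ or contains a conjugate of a virtual fiber group.
\end{lem}

\begin{lem}\label{odd}
Let $m=1$ and let $p$ be an odd prime. Let $L\leq G$ be a virtual fiber group with a single cusp, such that $\rank L<\dim H_1(X;\F_p)$. Then some epimorphism $\omega:G\to\Z$ vanishes on $L$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (1) or (2) fails along a sequence as in \eqref{sequence}. Then $G_n$ has constant rank $k<\Phi(X)$.

\smallskip
\noindent\underline{Step 1:} \emph{There is a reduced $H$ with $\kappa(H)\leq k$ and $H(n)=G_n$.}

Consider reduced groups $H^1,\dots,H^s$ and an integer $r\geq0$ with
\[
\kappa(H^1)+\dots+\kappa(H^s)+r\leq k ,
\]
such that $G_n$ is generated by conjugates $U_j=c_jH^j(n)c_j^{-1}$ and $r$ further elements. Here the $c_j$ and the further elements depend on $n$. Such data exist with $s=0$ and $r=k$. Choose them so that $s+2r$ is minimal. Then no $U_j$ is trivial.

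Assume that $(s,r)\neq(1,0)$. The group $G_n$ is freely indecomposable and not cyclic, so Theorem \ref{KW} applies, and the same alternative holds for almost all $n$. By Lemmas \ref{quasiconvex} and \ref{hull}, the set $\pi_n(\cC(U_j))$ lies in a bounded neighborhood of the coset $c_jH^j(n)$.

In case (a) we can change $c_i$ and $c_j$ within their cosets so that $c_i^{-1}c_j$ has bounded length. This sequence comes from some $g\in\hG$. We replace $H^i$ and $H^j$ by $\langle H^i,gH^jg^{-1}\rangle$.

In case (b) the double coset $H^i(n)\,c_i^{-1}h_jc_i\,H^i(n)$ contains an element of bounded length, which comes from some $g\in\hG$. We replace $H^i$ and $h_j$ by $\langle H^i,g\rangle$.

In case (c) a conjugate of $h_j$ has bounded length, and comes from some $g\in\hG$. We replace $h_j$ by $\langle g\rangle$.

In each case we then apply Lemma \ref{reduction} to the new group. By Lemma \ref{kappa} we obtain data of the same kind with smaller $s+2r$, a contradiction.

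\smallskip
\noindent\underline{Step 2:} \emph{The virtual fiber.}

By Lemma \ref{kappa} (4) we have $\kappa(G)>k$, so $H$ is not conjugate to $G$. By Lemma \ref{quasiconvex} we may assume, after conjugation, that $H$ contains a virtual fiber group of $G$. Fix a suitable $n$ and put $L=H_n$. Then $L\leq G$ contains a virtual fiber group, maps onto $G_n$, and satisfies $\kappa(L)\leq k$.

If $K\leq G$ has finite index and maps onto $G_n$, then $K$ and the conjugates of the $P_i$ generate $G$. So Lemma \ref{reduction} gives
\begin{equation}\label{finite-index}
\kappa(G)\leq\kappa(K).
\end{equation}
Hence $L$ has infinite index. It is therefore a virtual fiber group $\pi_1\Sigma$, free of rank $\kappa(L)\leq k$. As it maps onto $G_n$, its rank is exactly $k$.

The group $K=\langle L,P_1\rangle$ contains $\Z^2$, so it has finite index. If $\partial\Sigma$ were disconnected, then $L\cap P_1$ would be generated by a member of a basis of $L$. Then $K$ would be generated by $P_1$ and $k-1$ elements, and Lemma \ref{kappa} would give $\kappa(K)\leq k$, contrary to \eqref{finite-index}.

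So $L$ has a single cusp, which forces $m=1$. Moreover $\kappa(G)\leq\kappa(K)\leq k+1$, so that $k=\Phi(X)-1$. This contradicts the choice of the sequence, and proves (1) and (2).

\smallskip
\noindent\underline{Step 3:} \emph{Odd primes.}

Let $m=1$, and let $\lambda$ be the slope which vanishes in $H_1(X;\Q)$. Assume that $\alpha$ satisfies (2) and that $\Delta(\alpha,\lambda)>1$.

By (P1) some slope vanishes in $H_1(X;\F_p)$, so $\Phi(X)\geq\dim H_1(X;\F_p)$. If (3) fails, then (2) provides a group $L$ which maps onto $G_\alpha$ and to which Lemma \ref{odd} applies. Since $G=LP_1$, the resulting $\omega$ maps $P_1$ onto $\Z$, with kernel $\langle\lambda\rangle$. It thus induces an epimorphism from $G_\alpha$ to the cyclic group of order $\Delta(\alpha,\lambda)$, which vanishes on the image of $L$. This is absurd.
\end{proof}

\section{Proof of three lemmas}\label{three-lemmas}

\begin{proof}[{\bf Proof of Lemma \ref{reduction}}]
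Choose a support $\cS$ for which the number $e(H)$ of edges of $\cS/H$ is minimal. We describe three moves $H\mapsto H'$, each of which takes place at a thin vertex $u$. Put $D=H_u\cap P_u$.

\smallskip
\noindent\underline{Move 1.} Suppose that $H_u\neq D$. Then $u\in\cS$, and $H_u=D\times\Z^j$ with $j\geq1$. All edge groups at $u$ equal $D$. Replacing the vertex group $H_u$ by $D$ in the graph of groups $\cS/H$ gives a subgroup $H^-$ with $H=H^-*_DH_u$. We put $H'=\langle H^-,P_u\rangle$.

\smallskip
\noindent\underline{Move 2.} Suppose that $H_u=D$, and that some $x\in D^+$ carries an edge $e$ of $\cS$ at $u$ to another edge $e'$ of $\cS$. Since $H_u$ fixes $e$, these edges lie in different $H$-orbits. The orbit of $e$ splits $H$ as $A*_DB$ or as $A*_D$, where $A$ is the stabilizer of the complementary subtree that contains $u$. In the second case let the stable letter $t$ carry this subtree to the one at the other end of $e$.

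Define $\theta:H\to\hG$ to be the identity on $A$. Let it be conjugation by $x$ on $B$ in the first case, and put $\theta(t)=xt$ in the second. This is a homomorphism because $x$ centralizes $D$. We put $H'=\theta(H)$.

\smallskip
\noindent\underline{Move 3.} Suppose that Moves 1 and 2 apply at no vertex, and that $H_u$ is a proper subgroup of finite index in $P_u$. We put $H^-=H$ and $H'=\langle H,P_u\rangle$.

\smallskip
If Moves 1 and 2 apply nowhere, then every thin vertex of $\cS$ has trivial or cyclic stabilizer. Indeed, by minimality such a vertex is not a leaf of $\cS$, so for a stabilizer of rank two Lemma \ref{plus} would provide a Move 2. Hence $H$ is reduced if no move applies.

Each move satisfies $H(n)\leq H'(n)$. For Move 1 this holds since $H_u(n)\leq P_u(n)$. For Move 2 it holds since the image of $x_n$ in $G_n$ lies in $D(n)\leq H'(n)$. We have to show that no move increases $\kappa$, and that the process stops.

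\smallskip
\noindent\underline{(A) The moves do not increase $\kappa$.}
The map $\theta$ in Move 2 restricts to a conjugation on each vertex group, so Lemma \ref{kappa} (3) applies to it.

For Moves 1 and 3, take a representation $V$ of $H'$ and an admissible space $U'\subset Z^1(H';E)$. Restrict $V$ to $H^-$ and extend it to $H$; in Move 1 we let $\Z^j$ act trivially. By (P2), the cocycles in $U'$ which vanish identically on $P_u$ form a subspace of codimension at most $\dim E$. They are determined by their restrictions to $H^-$, and we extend these restrictions to $H$ by zero on $H_u$. Each peripheral subgroup of $H$ is conjugate to $H_u$ or into $H^-$. So we obtain an admissible space $U\subset Z^1(H;E)$ with
\[
U|_{H_u}=0\qquad\text{and}\qquad\dim U\geq\dim U'-\dim E .
\]

It suffices to enlarge $U$ by $\dim E$ cocycles with independent restrictions to $H_u$, keeping it admissible. Put $h=\dim E^{H_u}$. Coboundaries do not affect admissibility, and they supply $\dim E-h$ such cocycles. So we need $h$ classes in $H^1(H;E)$ which are independent in $H^1(H_u;E)$ and span, together with $U$, an admissible space.

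In Move 1 choose an epimorphism $\epsilon:H_u\to\Z$ which vanishes on $D$. For $w\in E^{H_u}$ take the cocycle which is zero on $H^-$ and equals $y\mapsto\epsilon(y)w$ on $H_u$. Since $\epsilon\cup\epsilon=0$, these classes have the required properties.

In Move 3 the vertex $u$ is not in $\cS$, but is adjacent to a thick vertex $v\in\cS$. Let $C$ be a compact core for $H_v$, as in Section \ref{subgroups}. Let $T\subset\partial C$ be the torus which represents $H_u$, and put $R=\partial C\setminus T$. All cohomology now has coefficients in $E$. For each other cusp torus $T'$ choose a Lagrangian $\ell_{T'}\subset H^1(T')$ which contains the restriction of $U$. Let $W\subset H^1(R)$ consist of the classes which lie in $\ell_{T'}$ on each $T'$ and vanish on each cusp annulus.

We have $W^\perp\subset W$. Indeed, the orthogonal complement of the classes that vanish on an annulus $N$ is the image of $H^1(N,\partial N)$, and the map $H^1(N,\partial N)\to H^1(N)$ is zero.

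Let $\Lambda\subset H^1(T)\oplus H^1(R)$ be the image of $H^1(C)$, and let $Z\subset H^1(T)$ be the projection of $\Lambda\cap(H^1(T)\oplus W)$. Since $\Lambda^\perp=\Lambda$ by (P1), we obtain
\[
Z^\perp=(\Lambda+W^\perp)\cap H^1(T)\subset Z .
\]
So $Z$ contains a Lagrangian of $H^1(T)$, and by (P2) this Lagrangian has dimension $h$. Lift a basis of it to classes on $H_v$ whose restrictions to $R$ lie in $W$.

All edge groups of $\cS$ are trivial or cyclic, so these classes vanish on the edge groups at $v$. By the Mayer--Vietoris sequence they extend to classes on $H$ which vanish on all other vertex groups of $\cS/H$. It remains to check admissibility on the peripheral subgroups of rank two. On $T$ the new classes are isotropic and $U$ vanishes. On $T'$ all classes lie in $\ell_{T'}$. On the cusps of the other thick vertex groups the new classes vanish. This proves (A).

\smallskip
\noindent\underline{(B) The process stops.}
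In Move 2 there is a $\theta$-equivariant simplicial map $\cS\to\cT$ which sends both $e$ and $e'$ to $e'$. Its image is a support of $H'$, so $e(H')<e(H)$.

In Moves 1 and 3 the group $P_u$ fixes a vertex of the tree of $H^-$. So the $H'$-translates of this tree form a support $\cS'$. The map of graphs $\cS/H\to\cS'/H'$ is surjective and $\pi_1$-surjective. Hence $e(H')\leq e(H)$, and in case of equality the map is an isomorphism. In that case each vertex group of $H'$ is generated by the corresponding vertex group of $H^-$, the incident edge groups of $H'$, and, at one vertex, $P_u$. This follows from the normal form theorem, since these groups and the stable letters generate $H'$.

In an infinite sequence of moves $e(H)$ is eventually constant, and we keep $\cS'$ as the support after each move. From then on Move 2 does not occur. Move 1 decreases the number of orbits of thin vertices with $H_u\not\leq P_u$, and Move 3 does not increase it. So eventually only Move 3 occurs. The edge groups then form ascending chains in $\Z^2$, and become constant. After that, some thick vertex group passes through an infinite chain
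\[
L_1<L_2<\cdots,\qquad L_{j+1}=\langle L_j,P_{u_j}\rangle,\qquad 1<[P_{u_j}:L_j\cap P_{u_j}]<\infty .
\]
The maps $H_1(L_j;\Q)\to H_1(L_{j+1};\Q)$ are onto, so we may assume that they are bijective.

Then distinct cusp tori $T,T'$ of $L_j$ cannot cover the same cusp torus $T''$ of $L_{j+1}$. Otherwise choose $x,y\in H_1(T'';\Q)$ with $x\cdot y>0$, and let $x_T,y_T$ and $x_{T'},y_{T'}$ be their preimages in the homology of $T$ and $T'$. The classes $x_T-x_{T'}$ and $y_T-y_{T'}$ vanish in the core of $L_j$, so by (P1) their intersection number is zero. But it equals $x_T\cdot y_T+x_{T'}\cdot y_{T'}$, which is positive because both coverings preserve orientation.

It follows that the number of cusps of $L_j$ which equal a full group $P_u$ increases at every step. By (P1) this number is at most $\dim H_1(L_j;\Q)$, a contradiction. This proves (B).

\smallskip
Finally, let $H$ have finite index in $G$. Then we take for $\cS$ the vertex fixed by $G$, and only Move 3 occurs. The process stops when the group contains all $G$-conjugates of the $P_i$.
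\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{quasiconvex}}]
Suppose first that $H$ contains a conjugate of a virtual fiber group $L$. The group $G$ is a finite union of double cosets $LgP_1$. So $G_n$ lies in a bounded neighborhood of $H(n)$, and there is nothing more to prove.

We may thus assume that all thick vertex groups of the support $\cS$ are geometrically finite. Add to $\cS$ all thin vertices with non-trivial stabilizer. This gives a support $\cS_1$, since each thick vertex group has finitely many cusps.

In the graph of groups $\cS_1/H$ replace each thin vertex group $H_u$ by $\rho(H_u^+)$. The fundamental group $\bH$ of the new graph of groups maps to $\bG$, and its Bass--Serre tree maps to that of $\bG$. This map of trees is locally injective. At a thick vertex nothing has changed. At a thin vertex it follows from Definition \ref{reduced} and from the equality $H_u^+\cap P_u=H_u$, which holds by Lemma \ref{plus} or because $H_u=P_u$. So $\bH$ is a subgroup of $\bG$, with an invariant subtree $\overline\cS$, and with the same thick vertex groups as $H$.

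Let $Y$ be a finite generating set of $H$, and let $u_1,\dots,u_r$ represent the thin vertices of $\cS_1/H$. Let $\|\cdot\|$ be the word length on $\bH$ for the generating set $\rho(Y)\cup\bigcup_j\rho(H_{u_j}^+)$. We claim that there is a constant $\lambda$ with
\begin{equation}\label{undistorted}
\|h\|\leq\lambda|h|\qquad\text{for all }h\in\bH .
\end{equation}

Let $\Gamma$ be the coned-off Cayley graph of $\bG$. It is a union of copies $\Gamma_v$ of the coned-off Cayley graph of $G$, one for each thick vertex $v$. These copies meet only in cone vertices, in the pattern of the Bass--Serre tree. For each thick $v\in\overline\cS$ choose, equivariantly, a connected $\bH_v$-invariant subgraph $\Gamma'_v\subset\Gamma_v$ with finitely many orbits of edges, which contains the cone vertices adjacent to $v$ in $\overline\cS$. These include the cone vertices of all cusps of $\bH_v$.

By relative quasiconvexity, $\Gamma'_v\to\Gamma_v$ is a quasi-isometric embedding. It is injective, hence bi-Lipschitz on vertices. The constants do not depend on $v$, as there are finitely many orbits. Since the cone vertices are cut vertices of $\Gamma$, the union $\Gamma'$ of the $\Gamma'_v$ is also bi-Lipschitz embedded. The group $\bH$ acts on $\Gamma'$ with finite quotient, and its non-trivial vertex stabilizers are the conjugates of the non-trivial groups $\rho(H^+_{u_j})$. So $\Gamma'$ is quasi-isometric to $(\bH,\|\cdot\|)$, and \eqref{undistorted} follows.

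Now let $\|\cdot\|_n$ be the word length on $H(n)$ for the coordinates of $\rho(Y)$ together with the groups $H_{u_j}(n)$. These generators have bounded length in $G_n$. The group $\rho(H_{u_j}^+)$ consists of all sequences with coordinates in $H_{u_j}(n)$. Hence every sequence $h_n\in H(n)$ with $\|h_n\|_n$ bounded defines an element $h\in\bH$. By \eqref{undistorted} and Lemma \ref{injective} it satisfies
\[
\|h_n\|_n\leq\|h\|\leq\lambda|h|=\lambda|h_n| .
\]
So for each fixed $R$ and almost all $n$, every $h\in H(n)$ with $\|h\|_n\leq R$ satisfies $\|h\|_n\leq\lambda|h|$.

This says that geodesics of $H(n)$ are $R$-local quasigeodesics in $G_n$, with constants independent of $R$ and $n$. The $G_n$ are uniformly hyperbolic, so for large $R$ these paths are uniform global quasigeodesics \cite[Chapter 3]{CDP}. Hence the $H(n)$ are uniformly quasi-isometrically embedded, and uniformly quasiconvex.

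If $H(n)=G_n$, it follows that every sequence of bounded length in $G_n$ defines an element of $\bH$. So $\bH=\bG$, and for a thick vertex $v\in\cS$ the group $H_v$ is a conjugate of $G$. By Definition \ref{reduced} no neighbor of $v$ lies in $\cS$. Thus $H=H_v$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{odd}}]
Write $P=P_1$, $L=\pi_1\Sigma$ and $d=\dim H_1(X;\F_p)$. Since $L$ has a single cusp, $G=LP$.

Let $K$ be any subgroup of finite index in $G$ which contains $L$. Then $K=L(K\cap P)$, and the corresponding cover $X_K$ has one boundary torus. The manifold $X$ has a $2$-dimensional spine, and the preimage of a non-zero $2$-cycle is a non-zero $2$-cycle. Since both Euler characteristics vanish, $\dim H^1(K;\F_p)\geq d$.

Let $W_K\subset H^1(K;\F_p)$ consist of the classes which vanish on $K\cap P$. It has codimension one by (P1), and it injects into $H^1(L;\F_p)$, which has dimension at most $d-1$. Therefore
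\begin{equation}\label{constant}
\dim H^1(K;\F_p)=d,\qquad\text{and}\qquad W_K\to H^1(L;\F_p)\ \text{ is bijective.}
\end{equation}
In particular some non-zero class $u_K\in H^1(K;\F_p)$ vanishes on $L$.

By \eqref{constant} every class in $H^1(\Sigma;\F_p)$ vanishes on $\partial\Sigma$. As $p$ is odd, $\Sigma$ is orientable. So $L$ is the fiber group of a subgroup $G'=L\rtimes\Z$ of finite index. It suffices to show that $b_1(G')=b_1(G)$, for then a multiple of the fiber class extends to $G$. Choose $K$ minimal subject to $G'\leq K\leq G$ and $b_1(K)=b_1(G)$.

Suppose that $u_K$ vanishes on $G'$, and put $K'=\ker u_K$. The group $K/K'$ has order $p$ and is generated by some $\tau\in K\cap P$. Let $A\subset H^1(K';\Z)$ be the kernel of $1+\tau+\dots+\tau^{p-1}$. It is a direct summand as an abelian group. Since $\tau$ centralizes $K'\cap P$, the classes in $A$ vanish on $K'\cap P$. So $A/pA$ embeds in $W_{K'}$.

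By \eqref{constant} all classes in $W_{K'}$ are restricted from $K$, so they are fixed by $\tau$. Thus $\tau$ acts on the lattice $A$ with finite order, and trivially mod $p$. As $p$ is odd, Minkowski's lemma shows that it acts trivially. Hence $A=0$ and $b_1(K')=b_1(K)$, which contradicts the minimality of $K$.

So $u_K$ restricts on $G'$ to a non-zero multiple of the fiber class mod $p$. By \eqref{constant} there are classes $v,v'\in H^1(X_K,\partial X_K;\F_p)$ whose cup product is non-zero on $[\Sigma,\partial\Sigma]$. Then $u_K\cup v\cup v'$ pulls back to a non-zero class in $H^3(X_{G'},\partial X_{G'};\F_p)$. So $[K:G']$ is prime to $p$.

By the transfer, $H_1(K;\Z_{(p)})$ is a direct summand of $H_1(G';\Z_{(p)})$. By \eqref{constant} its complement vanishes mod $p$, and hence vanishes. Thus $b_1(G')=b_1(K)=b_1(G)$.
\end{proof}

\section{Applications}\label{applications}

A Heegaard splitting of $X$ is also one of each filling, so $\rank G_\alpha\leq g(X(\alpha))\leq g(X)$. Theorem \ref{main} therefore gives:

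\begin{cor}\label{equal}
Assume that $m\geq2$ and $\Phi(X)=g(X)$, or that $m=1$ and $\dim H_1(X;\F_p)=g(X)$ for some odd prime $p$. Then for generic $\alpha$
\[
\rank G_\alpha=g(X(\alpha))=g(X).
\]
\end{cor}

For links in $S^3$ the hypothesis can often be checked on a diagram.

\begin{cor}\label{links}
Let $X$ be the exterior of a hyperbolic link in $S^3$ with $m\geq2$ components, and let $\alpha$ be generic.
\begin{enumerate}
\item If all linking numbers are divisible by a prime $p$, then $\rank G_\alpha\geq m$.
\item If for an odd prime $p$ the space of Fox $p$-colorings has dimension $c$, then $\rank G_\alpha\geq c$.
\end{enumerate}
If either bound equals the bridge number of the link, then it equals both the rank and the Heegaard genus of $X(\alpha)$. For a hyperbolic knot, (2) holds with $c-1$ in place of $c$.
\end{cor}

\begin{proof}
In case (1), filling along the longitudes gives a manifold with $\dim H_1(X(\beta);\F_p)=m$. So $\Phi(X)\geq m$.

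In case (2), let every meridian act on $V=\F_p$ by $-1$. The Wirtinger presentation identifies $Z^1(G;V)$ with the space of colorings. Choose slopes $\beta_i$ which act trivially on $V$. Since $\beta_i$ commutes with a meridian, every cocycle satisfies $2z(\beta_i)=0$. So all cocycles descend to $G_\beta$, and $\Phi(X)\geq c$.

Now apply Theorem \ref{main}, and note that $g(X)$ is at most the bridge number.
\end{proof}

For example, part (1) applies to every hyperbolic closure of a pure braid on $m$ strands whose linking numbers vanish. Its generic surgeries have rank and genus $m$, although their first homology is cyclic whenever the numerators of the surgery coefficients are pairwise coprime. The Borromean rings are of this kind, with $m=3$.

Part (2) applies, with $p=3$, to the two-component pretzel link $P(3,\dots,3)$ with $2j\geq4$ twist regions. Its generic surgeries have rank and genus $2j$.

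\end{document}
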